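\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\oM}{\overline{\mathcal{M}}}

\title[Hardness of Recognizing Iterated Clique Graphs]{Infinite chains of clique roots:\\ Hardness of Recognizing Iterated Clique Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the images of the iterates of the clique graph operator $K$, together with the largest class $\F$ of graphs satisfying $K(\F)=\F$. We show that, for every $n\geq 2$, it is NP-hard to decide whether a graph is an $n$-th iterated clique graph, and that the same holds for membership in $\F$. Both statements follow from one gap theorem: already for graphs of clique number five, it is NP-hard to distinguish the graphs which have an infinite chain of roots under $K$ from those which have no root at all. The main tool is a class of graphs, strictly larger than the class of clique-Helly graphs, each of whose members has a root in the same class. We also use it to determine $\F$ among split graphs, where we show that every clique graph has an infinite chain of roots.
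\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Introduction}

The clique graph $K(H)$ of a graph $H$ is the intersection graph of the maximal complete sets of $H$, and we say that $H$ is a \emph{root} of $K(H)$. Hamelink \cite{Hamelink} found that some graphs have no root, and Roberts and Spencer \cite{RS} characterized those which have one. The complexity of recognizing them remained unknown for thirty-five years, until Alc\'on, Faria, de Figueiredo and Gutierrez proved that the problem is NP-complete \cite{AFFG}, and later that it remains so for split graphs \cite{AFFGsplit}. Much less is known about iterated roots. If $\G$ denotes the class of all graphs, then we have the inclusions
\begin{equation}
\label{eq:Chain}
K(\G)\supseteq K^2(\G)\supseteq K^3(\G)\supseteq \cdots \supseteq \F,
\end{equation}
where $\F$ is the largest class which is \emph{clique-fixed}, i.e.\ which satisfies $K(\F)=\F$. Meidanis's list of open questions on the clique operator \cite{Meidanis} asks for an efficient recognition algorithm for the first of these classes, whether the first two are equal, and for a determination of the last. The first inclusion in \eqref{eq:Chain} is now known to be strict, and de Caria and Piza\~na \cite{dCP} have studied conditions under which a graph in the second class belongs to the third. At the other end, Escalante \cite{Escalante} showed that the clique-Helly graphs form a clique-fixed class, and further examples are given in \cite{Hedman,BP}. Clique-Helly graphs can be recognized in polynomial time \cite{Szwarcfiter}, so an efficient description of $\F$ is not ruled out by these results. To the best of our knowledge, no hardness result was known for any class in \eqref{eq:Chain} other than the first.

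In this article, we show that all of these classes are NP-hard to recognize. In fact, we prove this for every class which lies between $\F$ and $K(\G)$, and for inputs of clique number five (Theorem \ref{thm:Hardness}). Thus, unless $\mathrm{P}=\mathrm{NP}$, Meidanis's question on $\F$ has no answer which can be tested in polynomial time, and, unless $\mathrm{NP}=\mathrm{coNP}$, it has no answer in terms of obstructions which can be verified in polynomial time. Among split graphs we determine $\F$ exactly: there, all of the classes in \eqref{eq:Chain} coincide (Theorem \ref{thm:Split}). The article is organized as follows. Section \ref{sec:Roots} collects the facts on clique graphs and their roots that we need, Section \ref{sec:Fringed} constructs a class of graphs in which roots can be taken indefinitely, and Section \ref{sec:Recognition} applies this construction to split graphs and to a reduction from hypergraph coloring. We first describe the idea of the construction.

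A proof that $K(\G)$ is NP-hard to recognize has to produce one root for each positive instance. Since the first inclusion in \eqref{eq:Chain} is strict, there may be no way to continue from there, and in general a choice made for one root constrains all of the later ones. We therefore look for a failure of the Helly property which can be repaired in such a way that the root fails it in the same manner, and in no other.

Consider the graph $Z$ with vertices $c,p,u,v,u',v',t$ and maximal complete sets
\[
\{c,p,u,v\},\quad \{c,u,u'\},\quad \{c,v,v'\},\quad \{t,p,u,v\}.
\]
The last three meet pairwise and have no common vertex, so $Z$ is not clique-Helly, although $Z-t$ is. If we replace $\{t,p,u,v\}$ by the two pieces $\{t,p,u\}$ and $\{t,p,v\}$, then the edges of $Z$ are still covered, and the Helly property is restored. After adding singletons and intersections to this family, its intersection graph is a root of $Z$. In this root, the vertex $\{t\}$ is adjacent exactly to $\{t,p\}$, $\{t,p,u\}$ and $\{t,p,v\}$, and deleting it leaves a clique-Helly graph. The three neighbors of $\{t\}$ now play the parts of $p$, $u$ and $v$, and so the same repair can be made again.

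We make three remarks on this example. First, the vertex $p$ is essential. The graph $Z-p$ is the $3$-sun, which has no root at all. What makes $p$ useful is that it lies in exactly those maximal complete sets of $Z-t$ which contain both $u$ and $v$, and this is the property that we will generalize.

Second, the clique graph of a clique-Helly graph is clique-Helly \cite{Escalante}, so no iterated root of $Z$ is clique-Helly. The chain of roots thus stays outside of the classical clique-fixed class forever.

Finally, our results for general graphs are lower bounds. We do not give a structural description of all of $\F$, we do not show that membership in $K^n(\G)$ is decidable for $n\geq 2$, and we do not decide whether $K^2(\G)=K^3(\G)$.

\section{Clique graphs and their roots}
\label{sec:Roots}

All graphs are finite, simple, and have at least one vertex, and classes of graphs are closed under isomorphism. We write $N(v)$ for the set of neighbors of a vertex $v$. The results in this section are known or elementary, and we include the short proofs for reference.

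\subsection{The clique operator}

\begin{definition}
A \emph{complete set} of a graph is a nonempty set of pairwise adjacent vertices, and a \emph{clique} is a maximal complete set. For a family $\M$ of nonempty sets, $\Omega(\M)$ denotes the graph with vertex set $\M$ in which two distinct members are adjacent iff they intersect. The \emph{clique graph} $K(H)$ is $\Omega(\M)$, where $\M$ is the family of cliques of $H$. If $K(H)\cong X$, then $H$ is a \emph{root} of $X$.
\end{definition}

\begin{definition}
An \emph{infinite chain of roots} of $X$ is a sequence of graphs $X=X_0,X_1,X_2,\dots$ such that $X_{i+1}$ is a root of $X_i$ for every $i\geq 0$. We denote by $\F$ the class of graphs which have such a chain.
\end{definition}

This agrees with the notation of the introduction, by the following proposition.

\begin{proposition}
\label{prop:Largest}
The class $\F$ is clique-fixed, it contains every clique-fixed class, and it is contained in $K^n(\G)$ for every $n\geq 1$.
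\end{proposition}

\begin{proof}
If $X_0,X_1,\dots$ is an infinite chain of roots, then so are $K(X_0),X_0,X_1,\dots$ and $X_1,X_2,\dots$. Therefore $K(\F)=\F$, and hence $\F=K^n(\F)\subseteq K^n(\G)$. If $K(\C)=\C$, then every member of $\C$ has a root in $\C$, and choosing such roots successively gives $\C\subseteq\F$.
\end{proof}

\subsection{Helly covers}

\begin{definition}
A family of nonempty sets is \emph{Helly} if each of its nonempty subfamilies whose members meet pairwise has a common element. A graph is \emph{clique-Helly} if its family of cliques is Helly. A \emph{Helly cover} of a graph $X$ is a Helly family of complete sets of $X$ such that the two ends of each edge lie in a common member.
\end{definition}

\begin{theorem}[\cite{RS}]
\label{thm:RS}
A graph belongs to $K(\G)$ iff it has a Helly cover.
\end{theorem}

We will need an explicit root. The construction goes back to \cite{RS}, and a description of all roots along these lines is given in \cite{GM}. For a Helly cover $\M$ of $X$, let $\oM$ consist of all singletons of vertices of $X$, together with all nonempty intersections of one or more members of $\M$. For a vertex $v$ of $X$, we write
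\[
v^*=\{M\in\oM \mid v\in M\}.
\]

\begin{lemma}
\label{lem:Root}
Let $\M$ be a Helly cover of $X$. Then $\oM$ is a Helly cover of $X$ which is closed under nonempty intersections, and $\Omega(\oM)$ is a root of $X$.
\end{lemma}

\begin{proof}
It is clear that $\oM$ consists of complete sets, covers the edges, and is closed under nonempty intersections. Suppose that the members of $\N\subseteq\oM$ meet pairwise. If $\N$ contains a singleton $\{v\}$, then $v$ is a common vertex. Otherwise, each member of $\N$ is an intersection of members of $\M$. All of the members of $\M$ used in these intersections meet pairwise, so they have a common vertex, and it lies in every member of $\N$. Thus $\oM$ is Helly.

It follows that every complete set of $\Omega(\oM)$ is contained in one of the complete sets $v^*$. Since $\{v\}\in u^*$ only for $u=v$, none of these sets contains another, and so they are exactly the cliques of $\Omega(\oM)$. For $u\neq v$, the sets $u^*$ and $v^*$ meet iff $u$ and $v$ are adjacent. Hence $v\mapsto v^*$ is an isomorphism from $X$ to $K(\Omega(\oM))$.
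\end{proof}

\subsection{Intervals and medians}

To extract information from an unknown Helly cover, we assign a set of vertices to each edge, in the spirit of the characterization of Alc\'on and Gutierrez \cite{AG}.

\begin{definition}
Let $\M$ be a Helly cover of $X$. The \emph{interval} $I(uv)$ of an edge $uv$ is the intersection of all members of $\M$ which contain both $u$ and $v$. A \emph{median} of a triangle $uvp$ is a vertex of $I(uv)\cap I(up)\cap I(vp)$.
\end{definition}

Note that $I(uv)$ is a complete set which contains $u$ and $v$ and belongs to $\oM$.

\begin{lemma}
\label{lem:Intervals}
Let $\M$ be a Helly cover of $X$.
\begin{enumerate}
\item \label{item:Nested} If $y$ and $z$ are distinct vertices of $I(uv)$, then $I(yz)\subseteq I(uv)$.
\item \label{item:Median} Every triangle has a median.
\item \label{item:Forcing} Let $uvp$ be a triangle, and suppose that $I(uv)$ contains a vertex $y\neq p$ which is not adjacent to $p$. Then every median of $uvp$ is a common neighbor of $u$, $v$ and $p$.
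\end{enumerate}
\end{lemma}

\begin{proof}
Every member which contains $u$ and $v$ also contains $y$ and $z$, which gives \eqref{item:Nested}. The members which contain at least two vertices of a given triangle meet pairwise, and any common vertex of these members is a median. This gives \eqref{item:Median}.

For \eqref{item:Forcing}, let $m$ be a median of $uvp$. Since intervals are complete sets, it suffices to show that $m\notin\{u,v,p\}$. If $m=p$, then $I(uv)$ contains both $p$ and $y$. If $m=v$, then $v\in I(up)$, so $I(uv)\subseteq I(up)$ by \eqref{item:Nested}, and $I(up)$ contains both $p$ and $y$. In either case $y$ would be adjacent to $p$. The case $m=u$ is symmetric.
\end{proof}

\section{A class of graphs closed under taking roots}
\label{sec:Fringed}

We now define two classes of graphs, one by a condition on the graph and one by a condition on a Helly cover. We will show that the first is contained in the second, and that every graph in the second has a root in the first.

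\begin{definition}
For a vertex $v$ of a graph $B$, let $\tau_B(v)$ be the set of cliques of $B$ which contain $v$. A complete set $S$ of $B$ is \emph{meet-closed} if, for all $u,v\in S$, there is a $w\in S$ with $\tau_B(w)=\tau_B(u)\cap\tau_B(v)$.
\end{definition}

By induction, if $S$ is meet-closed and $v_1,\dots,v_r\in S$, then there is a $w\in S$ with $\tau_B(w)=\tau_B(v_1)\cap\dots\cap\tau_B(v_r)$.

\begin{definition}
A graph $Z$ is \emph{fringed} if it has an independent set $F$ of vertices, possibly empty, such that
\begin{enumerate}
\item the graph $B=Z-F$ is clique-Helly, and
\item the sets $N(t)$, $t\in F$, are pairwise disjoint meet-closed complete sets of $B$.
\end{enumerate}
\end{definition}

Every clique-Helly graph is fringed, with $F=\emptyset$, and the graph $Z$ of the introduction is fringed with $F=\{t\}$.

\begin{definition}
\label{def:Anchored}
A Helly cover $\M$ of a graph $X$ is \emph{anchored} if there is an independent set $T$ of vertices of $X$, possibly empty, such that
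\begin{enumerate}
\item \label{item:Core} every complete set of $X-T$ with at least two vertices is contained in a member of $\M$, and
\item \label{item:Anchor} every $s\in T$ has a neighbor $q(s)$ which lies in each member of $\M$ that properly contains $\{s\}$.
\end{enumerate}
We call $q(s)$ the \emph{anchor} of $s$.
\end{definition}

\begin{proposition}
\label{prop:Fringed has anchored}
Every fringed graph has an anchored Helly cover.
\end{proposition}

\begin{proof}
Let $Z$ be fringed, let $F$ and $B$ be as in the definition, and write $\tau=\tau_B$. For $t\in F$ and $v\in N(t)$, define
\[
P(t,v)=\{t\}\cup\{u\in N(t)\mid \tau(u)\subseteq\tau(v)\}.
\]
This is a complete set of $Z$ which contains $t$ and $v$. Let $\M$ consist of the cliques of $B$ and the sets $P(t,v)$. Then $\M$ covers the edges of $Z$.

Suppose that the members of $\N\subseteq\M$ meet pairwise. If $\N$ consists of cliques of $B$, then it has a common vertex, because $B$ is clique-Helly. Otherwise, since the sets $\{t\}\cup N(t)$ are pairwise disjoint, the members of $\N$ which are not cliques of $B$ have the form $P(t,v_1),\dots,P(t,v_r)$ for a single $t$. Choose $w\in N(t)$ with
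\[
\tau(w)=\tau(v_1)\cap\dots\cap\tau(v_r).
\]
Then $w\in P(t,v_j)$ for every $j$. Now let $Q\in\N$ be a clique of $B$. For each $j$, it meets $P(t,v_j)$ in some $u\in N(t)$, and therefore $Q\in\tau(u)\subseteq\tau(v_j)$. It follows that $Q\in\tau(w)$, i.e.\ that $w\in Q$. Thus $w$ is a common vertex of $\N$, and $\M$ is a Helly cover.

We check Definition \ref{def:Anchored} with $T=F$. Condition \eqref{item:Core} holds because $\M$ contains the cliques of $B$. For $t\in F$, choose $q(t)\in N(t)$ with $\tau(q(t))=\bigcap_{v\in N(t)}\tau(v)$. The members containing $t$ are the sets $P(t,v)$, and each of them contains $q(t)$. This is Condition \eqref{item:Anchor}.
\end{proof}

\begin{proposition}
\label{prop:Anchored has fringed}
If $\M$ is an anchored Helly cover of $X$, then the root $\Omega(\oM)$ of $X$ is fringed.
\end{proposition}

\begin{proof}
Let $T$ and $q$ be as in Definition \ref{def:Anchored}. Note that $q(s)\notin T$, since $T$ is independent. Put
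\[
H=\Omega(\oM),\qquad F=\{\{s\}\mid s\in T\},\qquad B=H-F.
\]
The set $F$ is independent in $H$. The neighborhood of $\{s\}$ in $H$ is
\[
S_s=\{M\in\oM\mid M\supsetneq\{s\}\}.
\]
It is nonempty, because the edge $s\,q(s)$ is covered, and it is a complete set of $B$. The sets $S_s$ are pairwise disjoint, because a complete set of $X$ contains at most one vertex of $T$. Furthermore, each $M\in S_s$ is an intersection of members of $\M$ which properly contain $\{s\}$, and therefore
\begin{equation}
\label{eq:Anchor}
q(s)\in M\quad\text{for every }M\in S_s.
\end{equation}

We next find the cliques of $B$. A complete set of $B$ is a subfamily of $\oM\setminus F$ whose members meet pairwise, so it has a common vertex by Lemma \ref{lem:Root}. If this vertex is some $s\in T$, then $q(s)$ is also a common vertex, by \eqref{eq:Anchor}. Every complete set of $B$ is thus contained in $v^*$ for some $v\notin T$. For $v\notin T$, the set $v^*$ is a complete set of $B$, and it is the only one of these sets which contains $\{v\}$. It follows that the cliques of $B$ are exactly the distinct sets $v^*$, $v\notin T$.

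Suppose that $r\geq 2$ distinct cliques $v_1^*,\dots,v_r^*$ of $B$ meet pairwise. Then $\{v_1,\dots,v_r\}$ is a complete set of $X-T$, so it is contained in some $M\in\M$, and $M$ belongs to every $v_j^*$. Hence $B$ is clique-Helly.

Finally, for a vertex $M$ of $B$ we have
\[
\tau_B(M)=\{v^*\mid v\in M\setminus T\}.
\]
If $M,M'\in S_s$, then $M\cap M'$ belongs to $\oM$ and contains both $s$ and $q(s)$, so $M\cap M'\in S_s$. Since $\tau_B(M\cap M')=\tau_B(M)\cap\tau_B(M')$, the set $S_s$ is meet-closed. Therefore $H$ is fringed.
\end{proof}

Combining the two propositions, we obtain the criterion used in the rest of the article.

\begin{theorem}
\label{thm:Criterion}
Every graph with an anchored Helly cover belongs to $\F$. In particular, every fringed graph belongs to $\F$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:Anchored has fringed} and \ref{prop:Fringed has anchored}, a graph with an anchored Helly cover has a root which again has an anchored Helly cover. Repeating this gives an infinite chain of roots. The second statement follows from the first and Proposition \ref{prop:Fringed has anchored}.
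\end{proof}

\section{Recognizing iterated clique graphs}
\label{sec:Recognition}

In this section, we exhibit two families of graphs in which the existence of any Helly cover implies the existence of an anchored one, and we deduce the hardness results.

\subsection{Split graphs}

Recall that a graph is \emph{split} if its vertices can be partitioned into a complete set and a possibly empty independent set.

\begin{theorem}
\label{thm:Split}
A split graph belongs to $\F$ iff it belongs to $K(\G)$.
\end{theorem}

\begin{proof}
One implication follows from Proposition \ref{prop:Largest}. For the other, let the vertices of $X$ be partitioned into a complete set $Q$ and an independent set $S$, and let $\M$ be a Helly cover of $X$. Let $T$ be the set of vertices of $S$ which are not isolated. For $s\in T$, choose a neighbor $q(s)$ for which the interval $I(s\,q(s))$ has as few vertices as possible.

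Fix $s\in T$ and write $q=q(s)$. We claim that, for every neighbor $a$ of $s$, there is an interval $R(s,a)$ which contains $s$, $a$ and $q$. If $a=q$, we take $I(sq)$. Otherwise, $a$ and $q$ both lie in $Q$, so $saq$ is a triangle. Let $m$ be one of its medians. If $m=s$, then $s\in I(aq)$, and we take $I(aq)$. If $m\neq s$, then $m$ is a neighbor of $s$ which lies in $I(sq)$ and in $I(sa)$. By Lemma \ref{lem:Intervals}\eqref{item:Nested}, $I(sm)$ is contained in both of these intervals, and the choice of $q$ gives $I(sm)=I(sq)$. Hence $q\in I(sa)$, and we take $I(sa)$. This proves the claim.

Let $\M'$ consist of $Q$ and the sets $R(s,a)$. It is a family of complete sets which covers the edges of $X$, and $s$ is the only vertex of $S$ in $R(s,a)$. Suppose that the members of $\N\subseteq\M'$ meet pairwise and that $\N$ contains at least one of the sets $R(s,a)$. If all such sets in $\N$ have the same $s$, then $q(s)$ lies in all of them and in $Q$. Otherwise, we use the fact that they belong to $\oM$, so that they have a common vertex by Lemma \ref{lem:Root}. This vertex is not in $S$, since two different values of $s$ occur, and hence it lies in $Q$. Thus $\M'$ is a Helly cover.

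Every complete set of $X-T$ with at least two vertices is contained in $Q$, and every member of $\M'$ which contains $s\in T$ also contains $q(s)$. Therefore $\M'$ is anchored, and $X\in\F$ by Theorem \ref{thm:Criterion}.
\end{proof}

\subsection{Graphs of clique number five}

We now give a direct reduction, which shows that large cliques are not the source of the difficulty. A \emph{proper $2$-coloring} of a hypergraph $(U,E)$ is a map $\chi:U\to\{0,1\}$ which is not constant on any $e\in E$. We use the following result.

\begin{theorem}[\cite{Lovasz}]
\label{thm:Lovasz}
It is NP-complete to decide whether a $3$-uniform hypergraph has a proper $2$-coloring.
\end{theorem}

We may assume that $E\neq\emptyset$ and that every element of $U$ lies in some $e\in E$.

\begin{definition}
Let $\Hy=(U,E)$ be such a hypergraph. The graph $X(\Hy)$ has as its vertices
\begin{enumerate}
\item two \emph{hubs} $c_0$ and $c_1$,
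\item the elements $x\in U$, and
\item for each $e\in E$, a vertex $h_e$ and a set $W_e=\{w_{e,x}\mid x\in e\}$ of three vertices.
\end{enumerate}
Two distinct vertices are adjacent iff they lie together in one of the sets
\begin{equation}
\label{eq:Cliques}
\{c_0,c_1\}\cup W_e,\qquad \{h_e\}\cup W_e,\qquad \{c_0,c_1,x,w_{e,x}\},
\end{equation}
where $e\in E$ and $x\in e$.
\end{definition}

The neighbors of $h_e$ are the vertices of $W_e$, and the neighbors of $x$ are the hubs and the pairwise non-adjacent vertices $w_{e,x}$. It follows that the sets in \eqref{eq:Cliques} are exactly the cliques of $X(\Hy)$, so its clique number is five.

\begin{proposition}
\label{prop:Soundness}
If $X(\Hy)$ has a Helly cover, then $\Hy$ has a proper $2$-coloring.
\end{proposition}

\begin{proof}
Fix a Helly cover. We say that $w\in W_e$ has \emph{type} $i\in\{0,1\}$ if $I(c_iw)$ contains a vertex of $W_e$ other than $w$.

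We first show that, for a given $x\in U$, the vertices $w_{e,x}$ cannot have both types among them. Suppose that $w=w_{e,x}$ has type $i$, and let $w'\in I(c_iw)$ be another vertex of $W_e$. Then $w'$ is not adjacent to $x$. The only common neighbor of $c_i$, $w$ and $x$ is $c_{1-i}$, so by Lemma \ref{lem:Intervals}\eqref{item:Median} and \eqref{item:Forcing}, this hub is a median of the triangle $c_iwx$. In particular,
\begin{equation}
\label{eq:Type}
c_{1-i}\in I(wx)\qquad\text{and}\qquad c_{1-i}\in I(c_ix).
\end{equation}
On the other hand, $c_i\notin I(wx)$, since otherwise $w'\in I(c_iw)\subseteq I(wx)$, and $w'$ would be adjacent to $x$. Now suppose that some $w_{f,x}$, possibly $w$ itself, has type $1-i$. Applying the second part of \eqref{eq:Type} to $w_{f,x}$ gives $c_i\in I(c_{1-i}x)$. By the first part of \eqref{eq:Type} for $w$, we have $I(c_{1-i}x)\subseteq I(wx)$. Hence $c_i\in I(wx)$, a contradiction.

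Next, fix $e\in E$, and write $W_e=\{w_1,w_2,w_3\}$ and $h=h_e$. We claim that at most one edge of the triangle $W_e$ has a hub in its interval. Suppose, for instance, that both $I(w_1w_2)$ and $I(w_1w_3)$ contain a hub. No hub is adjacent to $h$, and the only common neighbor of $w_1$, $w_2$ and $h$ is $w_3$. By Lemma \ref{lem:Intervals}\eqref{item:Median} and \eqref{item:Forcing}, $w_3$ is therefore a median of $w_1w_2h$, so $w_3\in I(w_1h)$. It follows that $I(w_1w_3)\subseteq I(w_1h)$, which puts a hub and $h$ in one complete set. This contradiction proves the claim.

We may thus choose the labels so that neither $I(w_1w_3)$ nor $I(w_2w_3)$ contains a hub. Let $j\in\{1,2\}$ and $i\in\{0,1\}$, and let $m$ be a median of the triangle $c_iw_jw_3$. Since $m\in I(w_jw_3)$, we have $m\in W_e\cup\{h\}$, and since $m\in I(c_iw_j)$, we have $m\neq h$. Hence $m\in W_e$. If $m\neq w_j$, then $w_j$ has type $i$, and if $m\neq w_3$, then $w_3$ has type $i$. So, for each $i$, at least one of $w_j$ and $w_3$ has type $i$. By the first part of the proof, no vertex has both types. Therefore each of $w_j$ and $w_3$ has exactly one type, and these types are different.

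We have shown that every vertex $w_{e,x}$ has exactly one type, that this type depends only on $x$, and that both types occur in every $W_e$. Assigning to $x$ the type of the vertices $w_{e,x}$ gives a proper $2$-coloring.
\end{proof}

\begin{proposition}
\label{prop:Completeness}
If $\Hy$ has a proper $2$-coloring, then $X(\Hy)$ has an anchored Helly cover.
\end{proposition}

\begin{proof}
Let $\chi$ be a proper $2$-coloring. Each $e\in E$ has a unique element $x$ whose color differs from that of the other two, and we write $o_e=w_{e,x}$ for this $x$. Let $\M$ consist of the complete sets
\begin{align*}
A_e&=\{c_0,c_1\}\cup W_e && (e\in E),\\
D_x&=\{c_0,c_1,x\} && (x\in U),\\
M_w&=\{c_{\chi(x)},x,w\} && (w=w_{e,x},\ x\in e\in E),\\
L_w&=\{h_e,o_e,w\} && (w\in W_e\setminus\{o_e\},\ e\in E).
\end{align*}
They cover the edges of $X(\Hy)$. Note that two sets $M_w$ which contain different hubs are disjoint. In particular, $M_{o_e}\cap M_w=\emptyset$ for $w\in W_e\setminus\{o_e\}$.

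Suppose that the members of $\N\subseteq\M$ meet pairwise. If $\N$ contains none of the sets $L_w$, then all of the sets $M_w$ in $\N$ contain the same hub. The sets $A_e$ and $D_x$ contain both hubs, so some hub is a common vertex of $\N$.

Now suppose that $L_w\in\N$, where $w\in W_e\setminus\{o_e\}$, and let $w'$ be the third vertex of $W_e$. The members of $\M$ which meet $L_w$ are
\[
A_e,\quad L_w,\quad L_{w'},\quad M_{o_e},\quad M_w.
\]
If $M_w\notin\N$, then $o_e$ is a common vertex of $\N$. If $M_w\in\N$, then $\N$ contains neither $L_{w'}$ nor $M_{o_e}$, since both are disjoint from $M_w$, and so $w$ is a common vertex. Thus $\M$ is a Helly cover.

Finally, let $T=U\cup\{h_e\mid e\in E\}$, which is an independent set. Every complete set of $X(\Hy)-T$ is contained in some $A_e$. Every member which contains $x\in U$ also contains $c_{\chi(x)}$, and every member which contains $h_e$ also contains $o_e$. Therefore $\M$ is anchored.
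\end{proof}

\begin{theorem}
\label{thm:Gap}
The following are equivalent:
\begin{enumerate}
\item $\Hy$ has a proper $2$-coloring,
\item $X(\Hy)\in\F$,
\item $X(\Hy)\in K(\G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:Completeness} and Theorem \ref{thm:Criterion} show that (1) implies (2), and Proposition \ref{prop:Largest} shows that (2) implies (3). By Theorem \ref{thm:RS} and Proposition \ref{prop:Soundness}, (3) implies (1).
\end{proof}

\subsection{Complexity}

For the statement on split graphs, we will also use the following theorem.

\begin{theorem}[\cite{AFFGsplit}]
\label{thm:Split NPC}
It is NP-complete to decide whether a split graph belongs to $K(\G)$.
\end{theorem}

We can now prove the main result.

\begin{theorem}
\label{thm:Hardness}
Let $\C$ be any class of graphs with $\F\subseteq\C\subseteq K(\G)$. Then membership in $\C$ is NP-hard for graphs of clique number five, and it is NP-complete for split graphs. In particular, this holds for $\C=K^n(\G)$, for every $n\geq 1$, and for the largest clique-fixed class $\C=\F$.
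\end{theorem}

\begin{proof}
The graph $X(\Hy)$ has clique number five and can be constructed from $\Hy$ in polynomial time. By Theorem \ref{thm:Gap}, it belongs to $\C$ iff $\Hy$ has a proper $2$-coloring, so the first statement follows from Theorem \ref{thm:Lovasz}. By Theorem \ref{thm:Split}, a split graph belongs to $\C$ iff it belongs to $K(\G)$, so the second follows from Theorem \ref{thm:Split NPC}. The last statement follows from Proposition \ref{prop:Largest}.
\end{proof}

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, neither $\F$ nor any of the classes $K^n(\G)$, $n\geq 1$, can be recognized in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, membership in none of these classes is in $\mathrm{coNP}$.
\end{corollary}

\begin{rem}
A graph of clique number at most three is a clique graph iff it is clique-Helly \cite{RS}. For such graphs, all of the classes in \eqref{eq:Chain} therefore coincide, and they can be recognized in polynomial time \cite{Szwarcfiter}. Our arguments do not cover clique number four.
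\end{rem}

\end{document}
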